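\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Every finite abelian group is the Schur multiplier of a finite
abelian-by-cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holt has shown that each finite abelian group $A$ is the Schur multiplier of
some finite solvable group. We give a short elementary proof, with no division
into cases, in which the solvable group is a semidirect product of
$A \times A$ by a cyclic group.
\end{abstract}

\section{Introduction}\label{sec:intro}
The purpose of this note is to give a short proof of the theorem below, in
which $M(G) = H_2(G,\Z)$ is the Schur multiplier of $G$.

\begin{theorem}\label{thm:main}
Let $A$ be a finite abelian group. Then $A \cong M(G)$ for some finite
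solvable group $G$.

In fact we can take $G = N \rtimes \langle t \rangle$ with
$N \cong A \times A$, so that $N$ is an abelian normal subgroup of $G$ and
$G/N$ is cyclic.
\end{theorem}

With $N$ nilpotent of class at most $2$ in place of $N \cong A \times A$, this
is a theorem of Holt~\cite{Holt26}. His motivation was its consequence,
obtained through~\cite[Proposition 5.5]{FLN18}, that every finite abelian
group is the knot group (the obstruction to the Hasse norm principle) of an
extension of number fields. Realizing abelian $p$-groups as multipliers of
non-abelian $p$-groups is a different problem, which we do not address;
see~\cite{Rai23,HMS26} for partial results.

Holt's proof, the only earlier one that we know, proceeds in stages. An
eigenvalue calculation in a finite field deals with elementary abelian $A$,
with a separate construction when $|A|=4$. This is lifted to homocyclic
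$p$-groups, other abelian $p$-groups are reached through quotients of Schur
covers, and finally the different primes are combined.

From his homocyclic case we keep the idea of letting a cyclic group act on
$A \times A$ with mutually inverse eigenvalues. What we add is to make $A$
itself into a ring $R$ generated by one element $s$, and to act by a matrix in
$\SL(2,R)$ of trace $s$. This works for all $A$ at once. The action need not be
coprime, and no prime is ever singled out.

The methods used to compute the multiplier, namely the commutator pairing and
a Heisenberg-type group defined by a bilinear form, are classical.
Clauwens~\cite{Clauwens10} uses both in the closely related setting of
Alexander quandles, where one also has an abelian group $N$ with an
automorphism $T$ such that $T-1$ is invertible, and his example is a quadratic
companion matrix over a field. For the connection between such quandles and
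Schur multipliers see~\cite{BIMNP20}, and for multipliers of general semidirect
products see~\cite{Tahara72}. Our proof does not depend on these papers.

By a \emph{stem extension} of a finite group $G$ with \emph{kernel} $Z$, we
mean a finite group $E$ with a subgroup $Z \le Z(E) \cap [E,E]$ such that
$E/Z \cong G$. The only fact about $M(G)$ that we need is the following theorem
of Schur; see \cite[V: 23.5]{Huppert67} or
\cite[Theorem 11.17 and Corollary 11.20]{Isaacs76}.

\begin{proposition}\label{prop:schur}
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] Some stem extension of $G$ has kernel isomorphic to $M(G)$.
\item[(ii)] The kernel of any stem extension of $G$ has order at most $|M(G)|$.
\end{enumerate}
\end{proposition}

We define $G$ in Section~\ref{sec:group}, show in Section~\ref{sec:upper} that
$M(G)$ is a homomorphic image of $A$, and show in Section~\ref{sec:lower} that
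$|M(G)| \ge |A|$. Our convention for commutators is $[g,h] = ghg^{-1}h^{-1}$.

\section{The construction}\label{sec:group}
Write $A \cong \bigoplus_{i \ge 0} \Z/n_i\Z$, where $n_{i+1}$ divides $n_i$ for
all $i$, and $n_i = 1$ for large $i$. By the divisibility condition,
$I = \bigoplus_{i \ge 0} n_i \Z X^i$ is an ideal of the polynomial ring
$\Z[X]$. The ring
\[ R = \Z[X]/I \]
has additive group isomorphic to $A$, and the image $x$ of $X$ in $R$ is
nilpotent. Put $s = 1+x$. Then $s$ and $2-s = 1-x$ are units of $R$, and the
powers $1,s,s^2,\ldots$ generate $R$ additively.

Let $N = R \oplus R$, and define an $R$-linear map $T:N \to N$ by
\[ T(a,b) = (-b,\ a+sb). \]
We have $T^2 - sT + 1 = 0$, so $T$ is invertible, and
\[ T + T^{-1} = s, \qquad (T-1)^2 = (s-2)T. \]
The second equation shows that $T-1$ is also invertible. Our group is
\[ G = N \rtimes \langle t \rangle, \]
where $t$ has the same order as $T$, and $tut^{-1} = Tu$ for $u \in N$.

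\section{The upper bound}\label{sec:upper}
Let $E$ be any stem extension of $G$, with kernel $Z$, and identify $E/Z$ with
$G$. Let $L$ be the inverse image of $N$ in $E$, and let $\tau \in E$ map to
$t$, so that $E = L\langle \tau \rangle$. For $u,v \in N$ with inverse images
$\tilde u,\tilde v \in L$, put
\[ \beta(u,v) = [\tilde u,\tilde v] \in Z. \]
Because $Z$ is central, $\beta$ is well defined and is a homomorphism in each
variable. Clearly $\beta(u,u) = \beta(u,v)\beta(v,u) = 1$, and conjugating by
$\tau$ gives $\beta(Tu,Tv) = \beta(u,v)$.

Let $e = (1,0)$. Then $Te = (0,1)$, so $N = Re \oplus R\,Te$. We claim that the
homomorphism
\[ \phi:(R,+) \to Z, \qquad \phi(r) = \beta(e,\,rTe), \]
is surjective. The quotient $E/\phi(R)$ is again a stem extension of $G$, with
kernel $Z/\phi(R)$. So we may assume that $\phi$ is trivial, and we must show
that $Z=1$.

We show first that $L$ is abelian. For all $i$ we have
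\[ \beta(e,\ T^ie + T^{-i}e) = \beta(e,T^ie)\,\beta(T^ie,e) = 1. \]
By the binomial theorem, each $s^je = (T+T^{-1})^je$ with $j \ge 0$ is an
integer combination of $e$ and elements $T^ie + T^{-i}e$. Hence
$\beta(e,s^je) = 1$, and so $\beta(e,Re) = 1$. As $\phi$ is trivial, it follows
that $e$ lies in the subgroup
\[ U = \{u \in N : \beta(u,v) = 1 \text{ for all } v \in N\}. \]
Now $U$ is invariant under $T$ and $T^{-1}$, and hence under $s$, so it is an
$R$-submodule containing $e$ and $Te$. Thus $U = N$, and $L$ is abelian.

It follows that $l \mapsto [\tau,l]$ is an endomorphism of $L$. Its image $D$ is
normalized by $L$ and $\tau$, and $E/D$ is abelian, so $Z \le [E,E] \le D$.
Any $z \in Z$ therefore has the form $[\tau,l]$ with $l \in L$. The image $u$
of $l$ in $N$ then satisfies $(T-1)u = 0$, so $u = 0$. Hence $l \in Z$ and
$z = [\tau,l] = 1$, which proves the claim.

Choosing $E$ as in Proposition~\ref{prop:schur}\,(i), we conclude that $M(G)$
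is a homomorphic image of $A$.

\section{The lower bound}\label{sec:lower}
We now write down a stem extension of $G$ with kernel isomorphic to $A$. For
$u = (a,b)$ and $v = (c,d)$ in $N$, put
\[ f(u,v) = ac + sad + bd. \]
The bilinear form $f:N \times N \to R$ is invariant under $T$, because
\[ f(Tu,Tv) = bd - sb(c+sd) + (a+sb)(c+sd) = bd + a(c+sd) = f(u,v). \]
By bilinearity, the rule
\[ (u,y)(v,z) = (u+v,\ y+z+f(u,v)) \]
makes the set $N \times R$ into a group $H$. By invariance,
$(u,y) \mapsto (Tu,y)$ is an automorphism of $H$, and it has the same order as
$T$. Let $E = H \rtimes \langle t \rangle$, with $t$ acting by this
automorphism.

The subgroup $Z = \{(0,y) : y \in R\} \cong A$ is central in $E$, and
$E/Z \cong G$. For $r \in R$ we have
\[ [(e,0),\,(rTe,0)] = \bigl(0,\ f(e,rTe) - f(rTe,e)\bigr) = (0,\,sr), \]
and $s$ is a unit, so $Z \le [E,E]$. Thus $E$ is a stem extension of $G$, and
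Proposition~\ref{prop:schur}\,(ii) gives $|A| \le |M(G)|$. Since $M(G)$ is a
homomorphic image of $A$, we have $M(G) \cong A$, and Theorem~\ref{thm:main} is
proved.

\begin{thebibliography}{BIMNP20}

\bibitem[BIMNP20]{BIMNP20}
R.~P. Bakshi, D.~Ibarra, S.~Mukherjee, T.~Nosaka, and J.~H. Przytycki.
Schur multipliers and second quandle homology.
\emph{J. Algebra}, 552:52--67, 2020. arXiv:1812.04704.

\bibitem[Cla10]{Clauwens10}
F.~J.-B.~J. Clauwens.
The adjoint group of an Alexander quandle.
arXiv:1011.1587, 2010.

\bibitem[FLN18]{FLN18}
C.~Frei, D.~Loughran, and R.~Newton.
The Hasse norm principle for abelian extensions.
\emph{Amer. J. Math.}, 140:1639--1685, 2018.

\bibitem[HMS26]{HMS26}
S.~Hatui, T.~N. Mavely, and S.~Sabnam.
On the Schur multiplier of $p$-groups with abelianization $s$-elementary
abelian. arXiv:2605.00810, 2026.

\bibitem[Hol26]{Holt26}
D.~F. Holt.
Finite abelian groups are Schur multipliers of finite solvable groups.
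arXiv preprint, October 2026.

\bibitem[Hup67]{Huppert67}
B.~Huppert.
\emph{Endliche Gruppen I}. Springer-Verlag, Berlin, 1967.

\bibitem[Isa76]{Isaacs76}
I.~M. Isaacs.
\emph{Character Theory of Finite Groups}. Academic Press, New York, 1976.

\bibitem[Rai23]{Rai23}
P.~K. Rai.
On the occurrence of elementary abelian $p$-groups as the Schur multiplier of
non-abelian $p$-groups.
\emph{C. R. Math. Acad. Sci. Paris}, 361:803--806, 2023.

\bibitem[Tah72]{Tahara72}
K.~Tahara.
On the second cohomology groups of semidirect products.
\emph{Math. Z.}, 129:365--379, 1972.

\end{thebibliography}
\end{document}
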